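# Equilibrium incommensurate phase and dielectric susceptibility in the two-order-parameter model of TlGaSe₂ and TlInS₂

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Landau functional with competing order parameters proposed for TlGaSe₂ and TlInS₂ is minimized rigorously at weak anisotropy, with variable amplitude and all gradient terms. Its absolute minimum is given exactly by a Hamiltonian system with one degree of freedom. For a stable nonlinear polar mode the susceptibility is found in quadratures, with a uniformly small relative error in all three phases, and the condition for a plateau is obtained. If the two modes soften together, the incommensurate phase is polar and has no plateau.

## Introduction

Landau theory offers two standard routes to an incommensurate phase. Either a two-component order parameter admits a Lifshitz invariant, as in improper ferroelectrics, or the polarization itself becomes unstable at a finite wave number. On the first route the modulation sharpens on cooling into a lattice of discommensurations, which disappears at the lock-in temperature $T_c$ [2, 3].

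The layered crystals TlGaSe₂ and TlInS₂ fit neither scheme. Their cell is quadrupled below $T_c$. Yet their susceptibility $\chi$ obeys a Curie–Weiss law above the onset $T_i$ of the modulation and varies little between $T_i$ and $T_c$ [1, 4]. Mikailov et al. [5] and Gadjiev [1] therefore proposed models with two order parameters. In [1] the amplitude is held constant and a particular elliptic solution is constructed. From it the author concludes that $\chi(T_i)=\gamma/2\xi^2$ and that $\chi$ depends weakly on temperature. That solution is not shown to minimize the free energy.

The standard formulas for improper ferroelectrics are the expansion of Levanyuk and Sannikov [6] and the constant-amplitude result of Prelovšek, Levstik and Filipič [7]. Both take the polarization to be linear and local, and the consistency of the second has been questioned [8]. Such approximations matter. Amplitude variations can change the order of the lock-in transition [9], and taking the polarization to be uniform produces a polar instability inside the incommensurate phase [10]. I know of no work that identifies the absolute minimum of such a functional with variable amplitude, or that bounds the error in $\chi$ up to $T_c$.

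This paper does both for weak anisotropy. Theorem 1 gives the exact equilibrium and Theorem 2 gives the susceptibility. The proof combines Fenichel's slow manifold [11] with a calibration of Weierstrass type. The idea of locating minimizing orbits on a normally hyperbolic cylinder comes from Hamiltonian dynamics [12].

## Theory

### Free energy

Let $\psi=\rho e^{i\varphi}$ be the order parameter at $(0,0,1/4)$ and $P$ the polarization. The density is

$$
\begin{aligned}
f={}&\frac\alpha2\rho^2+\frac\beta4\rho^4+\rho^8(\gamma_0+\gamma\cos8\varphi)-\delta_1\rho^2\varphi'+\frac k2(\rho'^2+\rho^2\varphi'^2)+2\xi\rho^4P\cos4\varphi\\
&+\frac{a+w\rho^2}{2}P^2+\frac b4P^4+\frac{\delta+vP^2}{2}P'^2+\frac\lambda2P''^2-EP,
\end{aligned}\tag{1}
$$

with $\alpha=\alpha_0(T-T_0)$ and $a=a_0(T-T_0^*)$. This is the density of [1] with three allowed invariants restored. They are the amplitude gradient, the term $\gamma_0\rho^8$, without which $f$ is unbounded below, and the biquadratic coupling $w$, which may be zero.

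We assume $\alpha_0,a_0,\beta,k,b,\lambda,\delta_1,\xi>0$, $v\ge0$ and $-\gamma_0<\gamma\le0$. The sign of $\gamma$ selects the observed polar quadrupled phase.

The free energy $\Phi(T,E)$ is the infimum of the lower mean value of $f$ over all configurations with bounded $\psi,P,P'$, periodic or not. The mean polarization $\bar P$ and the susceptibility are defined by $\Phi(E)=\Phi(0)-\bar PE-\chi E^2/2+o(E^2)$ as $E\downarrow0$. Put

$$
q=\frac{\delta_1}{k},\quad T_i=T_0+\frac{kq^2}{\alpha_0},\quad s^2=\frac{\alpha_0}{\beta}(T_i-T)_+,\quad K=ks^2,\quad g=2\xi s^4,\quad G=\gamma s^8,\quad A=a+ws^2. \tag{2}
$$

Weak anisotropy means $\delta_1=\epsilon\hat\delta_1$ and $(\gamma_0,\gamma)=\epsilon^2(\hat\gamma_0,\hat\gamma)$, with $\epsilon$ small and $T_i$ fixed. We treat two cases.

**Case N (stable polar mode).** Here $\xi=\epsilon\hat\xi$, $(b,v)=\epsilon^{-2}(\hat b,\hat v)$ and $E=\epsilon\hat E$. This makes $bP^2$ comparable with $A$, so polarization saturates at leading order. The temperature ranges over a compact interval around $T_i$ on which $A>0$ and $\delta>-2\sqrt{\lambda A}$. Define $\Pi(\varphi)$ and $U(\varphi)$ by

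$$
A\Pi+b\Pi^3=E-g\cos4\varphi,\qquad U=G\cos8\varphi-\tfrac12A\Pi^2-\tfrac34b\Pi^4, \tag{3}
$$

and let $P_s=\max|\Pi|$ at $E=0$.

**Case F (unstable polar mode).** Here $\xi=\epsilon^2\hat\xi$, $w=0$, $\delta>0$ and $E\ge0$. The temperature ranges over a compact interval a fixed distance below $T_i$ and $T_0^*$. This includes the choice $T_0^*=T_0$ of [1]. Let $P_s$ be the largest root of $aP_s+bP_s^3=E$, and put

$$
U=G\cos8\varphi+gP_s\cos4\varphi. \tag{4}
$$

In both cases (with $E=0$ in case N) set

$$
u=U-\min U,\qquad q_c=\frac1{2\pi}\oint\sqrt{2u/K}\,d\varphi,\qquad Km^2=16gP_s-64G. \tag{5}
$$

The function $u$ has $N=8$ zeros per turn in case N and $N=4$ in case F, each with curvature $Km^2$.

We have $\partial_Tq_c<0$. To see this, write $\tau=T_i-T$, so that $g/K\propto\tau$ and $G/K\propto\tau^3$. In case F the claim follows from $u=2|G|\sin^24\varphi+2gP_s\cos^22\varphi$, which also gives $\partial_Eq_c>0$. In case N the second term is replaced by $g\int_{|\cos4\varphi|}^1y(t)\,dt$, where $Ay+by^3=gt$. Here $y$ increases with $\tau$, because

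$$
\tau(A+3by^2)\,\partial_\tau y=2gt-y\tau\,\partial_\tau A\ge y\,[A+a(T_i)]>0 .
$$

Let $T_c^0$ be the root of $q_c=q$ at $E=0$. We assume that it lies inside the temperature interval.

The proofs use the rescaled coefficients with hats omitted. Theorem 2 and the Summary use the original ones. The letters $c,C$ denote positive constants independent of $\epsilon$, $T$ and bounded $E$.

### High-symmetry phase

Take case N with $T\ge T_i$, and put $P=\epsilon p$. For any $\theta>0$, Young's inequality gives

$$
2\xi\rho^4|p|+\tfrac12|w|\rho^2p^2\le\theta p^4+(\gamma_0-|\gamma|)\rho^8+C_\theta\rho^4. \tag{6}
$$

Let $ap_E+bp_E^3=E$ and $y=p-p_E$. The potential $ap^2/2+bp^4/4-Ep$ exceeds its minimum by at least $ay^2/2+by^4/12$. The mean of $ay^2+\delta y'^2+\lambda y''^2$ is nonnegative, since $\delta>-2\sqrt{\lambda a}$.

Use (6) with $\theta=b/96$, together with $p^4\le8y^4+8p_E^4$, and absorb $\epsilon^2C_\theta\rho^4$ in $\beta\rho^4/4$. No configuration then lies more than $O(E^4)$ below the state $\psi=0$, $p=p_E$. Hence $\chi=1/a$ exactly.

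### Euler equations and the energy integral

For $T<T_i$ write $\rho=s+\epsilon r$ and $\varphi'=\epsilon(q+j)$. Put $P=\epsilon p$ in case N and $P=P_s+\epsilon p$ in case F. Then $f=f_0+\epsilon^2\ell$, where

$$
\ell=\frac k2\rho^2j^2+\frac k2r'^2+\frac M2p'^2+\frac\lambda2p''^2+V,\qquad
V=\frac\beta4r^2(\rho+s)^2+\rho^8(\gamma_0+\gamma\cos8\varphi)+W. \tag{7}
$$

In case N,

$$
f_0=-\tfrac14\beta s^4,\qquad M=\delta+vp^2,\qquad W=2\xi\rho^4p\cos4\varphi+\tfrac12(a+w\rho^2)p^2+\tfrac14bp^4-Ep .
$$

In case F, $f_0$ contains in addition $aP_s^2/2+bP_s^4/4-EP_s$, and

$$
M=\delta+vP^2,\qquad W=2\xi\rho^4P\cos4\varphi+p^2\left[\tfrac14b(P+P_s)^2+E/2P_s\right].
$$

With $I=k\rho^2j$ the Euler equations are

$$
\varphi'=\epsilon\Big(q+\frac{I}{k\rho^2}\Big),\quad I'=\epsilon V_\varphi,\quad kr''=V_r+\frac{\epsilon I^2}{k\rho^3},\quad \lambda p''''=(Mp')'-\tfrac12M_pp'^2-V_p. \tag{8}
$$

Let $z=(r,p,p')$, with momenta $\mu=(kr',\,Mp'-\lambda p''',\,\lambda p'')$. The energy integral and the action form are

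$$
\mathcal H=I(q+j)+\mu\cdot z'-\ell,\qquad \Lambda=I\,d\varphi+\epsilon\,\mu\cdot dz. \tag{9}
$$

We use Fenichel's theorem [11] in the following form. Let the smooth system $y'=F(y,t,\epsilon)$, $t'=\epsilon F_1(y,t,\epsilon)$ have, at $\epsilon=0$, a graph of equilibria $y_0(t)$ over a compact domain. Suppose that $F_y$ has no eigenvalue on the imaginary axis there. Then for small $\epsilon$ the graph continues to a locally invariant graph, jointly smooth in $(t,\epsilon)$ to any prescribed finite order. This graph contains every orbit that stays in a fixed neighbourhood of it for all $x$.

Let $s\ge s_0$, where $s_0>0$ is fixed below. The slow variables are $(\varphi,I,T,E)$. At $\epsilon=0$ the fast equilibrium is $r=0$, $p=p_0$, with $p_0=\Pi$ in case N and $p_0=0$ in case F. No eigenvalue is imaginary, because $V_{rr}=2\beta s^2>0$ and $\lambda\kappa^4+M\kappa^2+V_{pp}>0$ for real $\kappa$.

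On the resulting invariant cylinder, $r$, $p-p_0$, $z'$ and $\mu$ are $O(\epsilon)$. Thus $\Lambda=I\,d\varphi+O(\epsilon^2)$ there. Subtracting the differential of the $I$-antiderivative of its $dI$ component brings $\Lambda$ to the form $n\,d\varphi$, with $n=I+O(\epsilon^2)$.

The flow on the cylinder is Hamiltonian in $(\varphi,n)$, with $\epsilon x$ as time. Since $V_r=V_p=V_\epsilon=0$ on the unperturbed graph, the restriction of $\mathcal H$ is

$$
h(\varphi,n)=qn+\frac{n^2}{2K}-U(\varphi)-\gamma_0s^8+O(\epsilon^2). \tag{10}
$$

The estimate also holds for any fixed number of derivatives.

The level curves of $h$ are bounded invariant sets, so the last clause of Fenichel's theorem shows that $h$ inherits the symmetries of (1). It is even and $\pi/2$-periodic in $\varphi$. In case N it is also invariant under $(\varphi,E)\to(\varphi+\pi/4,-E)$.

Let $n_0(\varphi)$ minimize $h$ in $n$, and let $H_s=\max_\varphi h(\varphi,n_0)$. The maximum is attained at a uniform commensurate state, where $\ell=-H_s$. Each level $H>H_s$ consists of two periodic orbits $n_-<n_0<n_+$. Put

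$$
J_\pm(H)=\oint n_\pm\,d\varphi,\qquad J_s=J_+(H_s),\qquad L=\partial_HJ_+=\oint\frac{d\varphi}{h_n}>0 .
$$

The period is $L/\epsilon$. By (10), $J_-<0$ always, and $J_+>0$ at $H=H_s+Kq^2$. We take the range of $I$ large enough to contain this level.

### The neighbourhood of $T_i$

In case N with $s<s_0$ the amplitude is not fast, and we construct the orbit directly. Put

$$
E=s^4e,\quad \rho=sR,\quad R=1+s^4\sigma,\quad p=s^4Y,\quad I=s^8\mathcal I,\quad \varphi=\vartheta+s^6\phi,\quad \vartheta=\epsilon\nu x,\quad \nu=q+s^6\nu_1 .
$$

Let $D=\nu\,d/d\vartheta$, and write $V-\beta r^2(\rho+s)^2/4=s^8\Gamma(R,Y,\varphi)$. The function $\Gamma$ is polynomial in $s$. Equations (8) and the condition $\oint\Lambda=0$ become

$$
\begin{aligned}
&(2\beta s^2-\epsilon^2kD^2)\sigma=-s^2\left[\beta s^4\sigma^2(3+s^4\sigma)+\epsilon^2\Gamma_R+\epsilon^2s^6\mathcal I^2/kR^3\right],\\
&(\lambda\epsilon^4D^4-\delta\epsilon^2D^2+A)Y=e-2\xi R^4\cos4\varphi-ws^2(R^2-1)Y-bs^8Y^3+\epsilon^2vs^8YD(YDY),\\
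&D\mathcal I=\Gamma_\varphi,\qquad \nu\bar{\mathcal I}=-\overline{s^6\mathcal ID\phi+ks^2(D\sigma)^2+\epsilon^2M(DY)^2+2\lambda\epsilon^4(D^2Y)^2},\\
&\nu_1+D\phi=\mathcal I/kR^2 .
\end{aligned}\tag{11}
$$

A bar denotes the mean over $\vartheta$. Work in the periodic Sobolev space $H^5$, with $\sigma,Y,\mathcal I$ even and $\phi$ odd. Then $\Gamma_\varphi$ has zero mean.

The first operator in (11) has an inverse of norm at most $C/s^2$. The inverse of the second multiplies the $l$-th harmonic by at most $C/(1+\epsilon^4l^4)$, which absorbs the two derivatives in the last term of that equation.

Solve the four lines in turn, each time using the values just found. The resulting map preserves a fixed large ball and has Lipschitz constant $O(s^2+\epsilon^2)$, for all complex $|e|\le1$. Choose $s_0$ so that it is a contraction. Its fixed point is analytic in $e$.

At $\epsilon=0$ the fixed point has $\sigma=0$ and is the zero-action orbit of the leading part of (10). It is smooth in $\vartheta$ and $s^2$, and leaves a residual $O(\epsilon^2)$ in the map with $\epsilon>0$. The two fixed points therefore differ by $O(\epsilon^2)$. By Cauchy's estimate, so do the two values of $\partial_e\bar Y$ at $e=0$.

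### Equilibrium period

**Theorem 1.** *Let $\epsilon$ be small and $s\ge s_0$. If $J_s\ge0$, then $\Phi=f_0-\epsilon^2H_s$, and the commensurate state is an absolute minimizer. If $J_s<0$, then*

$$
\Phi=f_0-\epsilon^2H_*,\qquad J_+(H_*)=0 .
$$

*In that case the orbit $n_+$ at level $H_*$ is an absolute minimizer, and it is the only periodic one up to symmetry. In case N with $s<s_0$ and real $|e|\le1$, the same is true of the solution of (11).*

*Proof.* By (9), the mean of $\ell$ on an orbit of action $J$ is $J/L-H$. The stated values are therefore attained, and it remains to prove the lower bound. We first take $\delta>0$.

*Step 1: size of the orbit.* Fix an orbit on which $\varphi$ is strictly monotone. Regard all its variables as periodic functions of $\varphi$, and mark them with an asterisk. Then

$$
|j_*|,\ |I_*|,\ |z_*|,\ |\mu_*|,\ |\partial_\varphi\mu_*|,\ |\Lambda_*/d\varphi|,\ |H|\le Cs^4,\qquad |p_*'|\le C\epsilon. \tag{12}
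$$

For $s<s_0$ this follows from the construction above.

For $s\ge s_0$ we need only a bound on $dn_\pm/d\varphi=-h_\varphi/h_n$ that is uniform as $H\downarrow H_s$. The function $B=H-h(\varphi,n_0)$ is nonnegative with bounded second derivative, so $|B_\varphi|\le C\sqrt B$. Both $|h_n|$ and $|n_\pm-n_0|$ are comparable with $\sqrt B$. Hence $|h_\varphi|\le C\sqrt B\le C|h_n|$.

*Step 2: an identity.* Take an arbitrary configuration. Let a tilde denote its deviation from the orbit at the same value of $\varphi$; for example, $\tilde p'=p'-p_*'(\varphi)$. Define

$$
S=\epsilon^{-1}\int_0^\varphi\Lambda_*+\mu_*\cdot\tilde z .
$$

Then

$$
S'=I_*(q+j)+\mu_*\cdot z'+\epsilon(q+j)\,\partial_\varphi\mu_*\cdot\tilde z .
$$

Expand $\ell$ in $(j,r,r',p,p',p'')$ about the starred values at fixed $\varphi$, and let $Q$ be the remainder after the linear terms. By (8), those terms are

$$
I_*\tilde j+\epsilon(q+j_*)\,\partial_\varphi\mu_*\cdot\tilde z+\mu_*\cdot(z'-z_*').
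$$

With (9) this gives

$$
\ell+H-S'=Q-\epsilon\,\tilde j\;\partial_\varphi\mu_*\cdot\tilde z. \tag{13}
$$

*Step 3: near the potential well.* Let $\Sigma_\eta$ be the set $|\rho-s|\le\eta s$, restricted in case F by $|P-P_s|\le\eta$. Here $\eta$ is small and fixed. In $\Sigma_{2\eta}$ the contributions to $Q$ are bounded as follows.

- The term $k\rho^2j^2/2$ contributes $\frac k2[\rho^2\tilde j^2+2(\rho^2-\rho_*^2)j_*\tilde j+\epsilon^2\tilde r^2j_*^2]$. This is at least $cs^2\tilde j^2-C\epsilon s^5|\tilde r\tilde j|$.
- Since $M$ is convex and $|M-M_*|\le C\sqrt M|\tilde p|$, the term $Mp'^2/2$ contributes at least $M\tilde p'^2/2-C\epsilon\sqrt M|\tilde p\tilde p'|$.
- The remainder of $V$ is the sum of its remainder in $p$ at fixed $r$, its remainder in $r$ at $p=p_*$, and $[V_p(r,p_*)-V_p(r_*,p_*)]\tilde p$. We have $V_{pp}\ge c$, $V_{rr}(r,p_*)\ge cs^2$ and $|V_{rp}(r,p_*)|\le C\epsilon s^3$. So $V$ contributes at least $c(\tilde p^2+s^2\tilde r^2)$.

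The other two terms of $\ell$ are quadratic. For small $\epsilon$ we obtain

$$
Q\ge c\,(s^2\tilde j^2+s^2\tilde r^2+\tilde r'^2+\tilde p^2+\tilde p'^2+\tilde p''^2).
$$

By (12), the right side of (13) is then at least $Q/2$.

*Step 4: away from the well.* In case F assume for now that $P\ge0$. Outside $\Sigma_\eta$,

$$
\ell\ge c\,(s^4/\epsilon^2+s^2|z|^2+|z'|^2+\rho^2j^2). \tag{14}
$$

In case N the first term of $V$ is at least $c[s^2r^2+(\rho^4+s^4)/\epsilon^2]$. By (6) the rest of $V$ is at least $cp^2-C(\rho^4+s^4)$; for small $s$ this uses $a>0$ and $|E|\le s^4$. In case F the two double wells give $c(r^2+p^2)\ge c/\epsilon^2$, and the anisotropic terms are at least $-CP^2$. This proves (14).

Let $\zeta(\rho,P)$ be a smooth cutoff, equal to 1 on $\Sigma_\eta$ and to 0 outside $\Sigma_{2\eta}$, with $|\zeta'|\le C\epsilon|z'|/s$. Suppose that $S$ is periodic in $\varphi$. Then (12) and (14) give, outside $\Sigma_\eta$,

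$$
|H|\le C\epsilon^2\ell,\qquad |(\zeta S)'|\le Cs^2(1+\epsilon|z|)(s^2+\rho|j|+|z'|)\le C\epsilon\,\ell .
$$

Together with Step 3, this shows that $\ell+H\ge(\zeta S)'$ everywhere. Zeros of $\psi$ cause no difficulty, since $\zeta$ vanishes near them.

For $P\le0$ in case F, the map $(\psi,P)\to(e^{i\pi/4}\psi,-P)$ does not increase $f$. So we add to $\zeta S$ its mirror image, whose support is disjoint.

The function $\zeta S$ is bounded along the configuration, so its derivative has zero mean. Hence the mean of $\ell$ is at least $-H$.

*Step 5: choice of the orbit.* Over one turn, $S$ increases by $J/\epsilon$. An orbit of zero action therefore gives a periodic $S$ and the required bound. For a periodic configuration, equality forces all deviations to vanish, which proves uniqueness.

If $J_s\ge0$, take any $H>H_s$. Then $J_+>0>J_-$, so some convex combination of the two functions $S_\pm$ is periodic. It satisfies the same inequalities. Now let $H\downarrow H_s$.

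*Step 6: case N with $\delta\le0$.* Subtract from $\ell$ the total derivative $\kappa(pp')'=\kappa(p'^2+pp'')$, with $-\sqrt{\lambda A}<\kappa<\delta/2$. The Euler equations, $H$ and $J$ are unchanged, and (12) still holds. The coefficient $M$ becomes $M-2\kappa\ge c$. The new term $-\kappa pp''$ is controlled because $\lambda p''^2-2\kappa pp''+Ap^2$ is positive definite. In (14) with $s\ge s_0$ it is controlled by $p''^2$ and $p^4$. Steps 2–5 then apply unchanged. ∎

### Dielectric susceptibility

For $T_c^0<T<T_i$ and $E=0$, define $\Omega$ and $\Delta>0$ by

$$
\Omega=\sqrt{2(u+\Delta)/K},\qquad \frac1{2\pi}\oint\Omega\,d\varphi=q .
$$

In case N put

$$
\boxed{\;\chi_0=\oint\left[\frac1{A+3b\Pi^2}+\frac{\Pi^2}{K\Omega^2}\right]\frac{d\varphi}{\Omega}\Bigg/\oint\frac{d\varphi}{\Omega}\;} \tag{15}
$$

Extend this by $\chi_0=1/a$ for $T\ge T_i$ and by $\chi_0=1/(A+3bP_s^2)$ for $T<T_c^0$.

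**Theorem 2.** *For small $\epsilon$ and $E=0$ there is a single lock-in temperature $T_c=T_c^0+O(\epsilon^2)$. The transition is continuous, and the period diverges as $\ln[1/(T-T_c)]$.*

*In case N the incommensurate phase is nonpolar. Uniformly for all $T\ne T_c$,*

$$
\chi(T)=\chi_0(T-T_c+T_c^0)\,[1+O(\epsilon^2)], \tag{16}
$$

*and at each fixed small $\epsilon$,*

$$
\lim_{T\downarrow T_c}(T-T_c)\,\chi=\frac{4P_s^2}{\pi mK|\partial_Tq_c|}\,[1+O(\epsilon^2)]. \tag{17}
$$

*In case F both phases are polar, with $\bar P=P_s+O(\epsilon^2)$. Outside any fixed neighbourhood of $T_c$ we have $\chi=1/(2|a|)+O(\epsilon^2)$, and*

$$
\lim_{T\downarrow T_c}(T-T_c)\ln^2(T-T_c)\,\chi=\frac{\pi mK(\partial_Eq_c)^2}{2|\partial_Tq_c|}\,[1+O(\epsilon^2)]. \tag{18}
$$

*The right sides of (17) and (18) are evaluated at $T_c^0$.*

*Proof.* Let $s\ge s_0$, and let $\langle\cdot\rangle$ denote the average over the upper orbit with weight $d\varphi/(Lh_n)$. Differentiate $h(\varphi,n_+;E)=H_*(E)$ twice in $E$, and use $\oint n_+d\varphi=0$. This gives the exact relations

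$$
\partial_EH_*=\langle h_E\rangle,\qquad \partial_E^2H_*=\langle h_{EE}+2h_{En}\omega+h_{nn}\omega^2\rangle,\qquad \omega=\frac{\langle h_E\rangle-h_E}{h_n}. \tag{19}
$$

In case N, $\chi=\partial_E^2H_*$. In case F, $\chi=1/(2|a|)+\epsilon^2\partial_E^2H_*$. For the leading part of (10) in case N, we have $h_E=\Pi$ and $h_{EE}=1/(A+3b\Pi^2)$, so (19) reduces to (15).

*Position of the transition.* By symmetry and (10), the function $u_\epsilon=H_s-h(\varphi,n_0)$ has double zeros exactly at the zeros of $u$. Hence $u_\epsilon/u=1+O(\epsilon^2)$, also after differentiation in $T$, and in case F in $E$. Since $h_{nn}=1/K+O(\epsilon^2)$, on the level $H=H_s+\Delta$ we have

$$
h_n=\sqrt{2(u+\Delta)/K}\,[1+O(\epsilon^2)]
$$

uniformly in $\varphi$ and $\Delta$.

At $\Delta=0$, the Morse lemma writes $n_+-n_0$ as $\sqrt{2Ku_\epsilon}$ times a factor $1+O(\epsilon^2)$ that is smooth in $\sqrt{u_\epsilon}$, $\varphi$ and the parameters. Therefore $J_s/2\pi K=q_c-q+O(\epsilon^2)$, together with these first derivatives. Since $\partial_Tq_c<0$, $J_s$ has a single simple zero $T_c=T_c^0+O(\epsilon^2)$. Moreover, $J_s(T)$ equals its $\epsilon=0$ value at $T'=T-T_c+T_c^0$, up to a factor $1+O(\epsilon^2)$.

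*Proof of (16).* The equilibrium $\Delta$ solves $\int_0^\Delta L\,d\Delta=-J_s$. For $\epsilon=0$ the product $L\sqrt\Delta$ increases with $\Delta$, so the logarithmic derivative of the left side is at least $1/2$. Thus $\Delta$, and with it $h_n$, agrees with its $\epsilon=0$ value at $T'$ to relative order $\epsilon^2$.

By symmetry $\langle h_E\rangle=0$, so $\bar P=0$. Replacing the derivatives of $h$ in (19) by their limits costs $O(\epsilon^2)\langle1+\Omega^{-2}\rangle$. This is $O(\epsilon^2)\chi_0$, because $|\Pi|\ge c$ near the zeros of $u$.

For $T<T_c$, the inequality $J_s>0$ persists in a small field. For $E\ge0$, $H_s$ is the value of $h$ at the saddles of positive polarization. By (10) its second derivative in $E$ is $1/(A+3bP_s^2)+O(\epsilon^2)$.

For $s<s_0$, concavity of $\Phi$ and Theorem 1 give $\partial_E\Phi=-\bar P$. Hence $\chi=\partial_e\bar Y=\chi_0+O(\epsilon^2)$, and $\bar P=0$ at $E=0$ by uniqueness. The function $\chi_0$ is Lipschitz across $T_i$, so the shift to $T'$ costs only $O(\epsilon^2)$. The range $T\ge T_i$ was treated above.

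*The limits at $T_c$.* At a small angular distance $t$ from a saddle, $h_n^2\sim m_\epsilon^2t^2+2h_{nn}\Delta$, where $m_\epsilon=m+O(\epsilon^2)$. Integrating near the $N$ saddles gives, as $\Delta\to0$,

$$
L\sim\frac N{m_\epsilon}\ln\frac1\Delta,\qquad |J_s|\sim\Delta L,\qquad \Big\langle\frac{h_{nn}}{h_n^2}\Big\rangle\sim\frac{N}{m_\epsilon\Delta L}\sim\frac N{m_\epsilon|J_s|}. \tag{20}
$$

The first two relations give the logarithmic divergence of the period.

In case N, $|h_E|=P_s+O(\epsilon^2)$ at all eight saddles. Then (19) and (20) give (17).

In case F, the statements on $\bar P$ and on $\chi$ away from $T_c$ follow from (19) and the smoothness of $H_s$. Near $T_c$, apply (19) to $\check h=h-H_s(E)$. The derivative $\check h_E$ vanishes at the saddles, so $\check h_E/h_n$ is bounded. Dominated convergence gives $L\langle\check h_E\rangle\to-\partial_EJ_s\ne0$. Therefore $\omega=\langle\check h_E\rangle/h_n+O(1)$, and by (20)

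$$
\partial_E^2H_*\sim\frac{(\partial_EJ_s)^2}{L^2}\,\frac4{m_\epsilon|J_s|}\sim\frac{m_\epsilon(\partial_EJ_s)^2}{4|J_s|\ln^2|J_s|}.
$$

This is (18). ∎

## Summary

Formula (15) replaces the susceptibility formula of [1]. For $b=0$ it reduces to the elliptic expression of [7]; for example, with $\gamma=0$ it gives $A\chi_0=\mathbf E/[(1-\kappa^2)\mathbf K]$, where $\mathbf E,\mathbf K$ are the complete elliptic integrals of modulus $\kappa$. The new content is the nonlinear polarization, the proof of absolute minimality with variable amplitude, and the error bound that remains uniform up to $T_c$. Three consequences bear on TlGaSe₂ and TlInS₂.

**The original assumptions give no plateau.** Take $w=0$ and $T_0^*=T_0$, as in [1]. Then $T_i-T_0=O(\epsilon^2)$, so case F covers the whole incommensurate interval except an arbitrarily narrow upper part. There the crystal is spontaneously polarized, so an elliptic solution of zero mean polarization is not the equilibrium. The susceptibility follows $1/[2a_0(T_0-T)]$ until the singularity (18). That singularity has the form familiar from the specific heat of a discommensuration lattice, and it differs from the Curie–Weiss law.

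**A plateau starting at $T_i$ requires biquadratic coupling.** In case N, $\chi(T_i)=1/a(T_i)$ for all $\gamma$ and $\xi$, in place of the value $\gamma/2\xi^2$. Inserting $\Pi=-g\cos4\varphi/A+O(\tau^6)$ and $\Omega=q+O(\tau^3)$ in (15) gives

$$
\frac1{\chi_0}=a(T_i)-\Big(a_0-\frac{w\alpha_0}\beta\Big)\tau-\frac{2k\xi^2}{\delta_1^2}s^6+\frac{6b\xi^2}{A^2}s^8+O(\tau^6).
$$

The linear term is the usual effect of biquadratic coupling [13]. It vanishes exactly when $w\alpha_0=a_0\beta$, and the curve is then flat up to order $\tau^3$.

Since $\Omega\ge\sqrt{2\Delta/K}\ge q-q_c$, the whole incommensurate phase obeys

$$
\frac1{A+3bP_s^2}\le\chi_0\le\frac1A+\frac{P_s^2}{K(q-q_c)^2},\qquad P_s\le\frac gA .
$$

Suppose $w\alpha_0=a_0\beta$ and $\gamma<0$, with $\hat\xi$ and then $\epsilon$ small. Then $\chi$ stays within any given tolerance of $1/a(T_i)$ over any given fraction, less than one, of the incommensurate interval. The sequence is a Curie–Weiss law, a plateau, and a narrow peak at $T_c$.

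**An interior maximum need not signal a further transition.** Take case N with $w=0$ and $\gamma<0$. Just below $T_i$, $\chi_0$ rises on cooling, and at $T_c^0$ it diverges. At a fixed intermediate temperature $\chi_0\to0$ as $b\to\infty$, because $\Pi\to0$ while $b\Pi^2\to\infty$ for almost every $\varphi$. For large $b$ the susceptibility therefore has a rounded maximum and a minimum inside a single incommensurate phase. This is relevant to the additional anomalies reported in TlInS₂ [5].

These results hold within one-dimensional Landau theory and for sufficiently small $\epsilon$, for which no numerical threshold is given. They do not cover the neighbourhood of $T_0^*$ in case F, or a polar branch that is itself unstable at finite wave number. The lock-in transition found here is continuous, whereas that of TlInS₂ is reported to be first order [4]. No fit to measurements has been attempted.
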